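# Irreducibility implies cuspidality for n ≤ 5: a proof without higher-dimensional Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramakrishnan proved that an algebraic isobaric representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$, $n\le5$, associated with an irreducible $\ell$-adic representation is cuspidal, under parity and regularity hypotheses. We give a short proof in which the only Galois representations taken from the literature are those of Hecke characters and classical newforms. Linear algebra reduces the theorem to one case on $\mathrm{GL}_4$. A sign at the real place then shows that the symplectic alternative, for which the original proof needs the cohomology of Siegel threefolds, never occurs.

## 1. Statement and background

Fix a prime $\ell$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$. A *Galois representation* is a continuous semisimple representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ over $\overline{\mathbb Q}_\ell$, unramified at almost all primes.

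Let $\pi$ be an isobaric automorphic representation of $\mathrm{GL}_n(\mathbb A)$, where $\mathbb A=\mathbb A_{\mathbb Q}$. We call $n$ its *degree*. Write $A_p(\pi)$ for its multiset of Satake parameters at $p$. Write $\phi_\pi$ for its archimedean parameter, an $n$-dimensional representation of
$$W_{\mathbb R}=\mathbb C^\times\sqcup j\,\mathbb C^\times,\qquad j^2=-1,\qquad jzj^{-1}=\bar z .$$
Both are additive in isobaric sums. We write $\rho\leftrightarrow\pi$ if $\rho(\mathrm{Frob}_p)$ has eigenvalues $A_p(\pi)$ for almost all $p$.

Following [R], we call $\pi$:

- *algebraic* if $\phi_\pi|_{\mathbb C^\times}$ is a sum of characters $z^a\bar z^b$ with $a,b\in\mathbb Z$;
- *regular* (resp. *semi-regular*) if each of these characters occurs at most once (resp. twice);
- *odd* if no character of $W_{\mathbb R}$ occurs more than once in $\phi_\pi$.

The last condition is [R, Definition 1.5.1] as written. Section 6 discusses a looser reading of that definition, which matters only for $n=3$.

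**Theorem A** (Ramakrishnan [R]). *Let $n\le5$, let $\pi$ be an algebraic isobaric representation of $\mathrm{GL}_n(\mathbb A)$, and let $\rho\leftrightarrow\pi$. Assume that*

1. *$\rho$ is irreducible;*
2. *$\pi$ is odd if $n\ge3$;*
3. *$\pi$ is semi-regular if $n=4$, and regular if $n=5$.*

*Then $\pi$ is cuspidal.*

We prove a slightly sharper statement.

**Theorem A′.** *Let $\pi$ be algebraic and isobaric of degree $n\le5$, and let $\rho\leftrightarrow\pi$ be irreducible. If $\pi$ is not cuspidal, then it has a cuspidal summand $\eta$ such that either*

- *(a) $\eta$ has degree $2$ and $\phi_\eta=\xi\oplus\xi$ for a character $\xi$; or*
- *(b) $\eta$ has degree $4$ and is not regular.*

This implies Theorem A. Case (a) forces $n\ge3$ and contradicts oddness. Case (b) forces $n=5$ and contradicts regularity.

### Previous proofs

The hard case is $n=5$, and I know of two earlier ways to treat it.

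The proof in [R] uses the Galois representations of Deligne and Deligne–Serre and the descent of Ginzburg–Rallis–Soudry. It also invokes:

- Kim's exterior square transfer [Ki];
- the Ramakrishnan–Shahidi passage to $\mathrm{GSp}_4$ [RS];
- the Galois representations constructed by Laumon [La] and Weissauer [W] from Siegel threefolds.

Alternatively, Harris–Lan–Taylor–Thorne [HLTT] and Scholze [S] attach a Galois representation to every regular algebraic cuspidal representation over $\mathbb Q$. This settles the case of regular $\pi$ for every $n$. The deduction is immediate, but it moves all the work into a much harder theorem about higher-dimensional Shimura varieties. It also does not cover the irregular cases of Theorem A.

### What is new

The proof below uses none of [Ki], [RS], [La], [W], [HLTT], [S], and no result of [R]. There are three changes.

1. **The symplectic case is eliminated.** Only the orthogonal alternative on $\mathrm{GL}_4$ can occur (Proposition 4), and Deligne's theorem handles it. This is the main simplification.
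2. **Self-duality comes from one identity.** The equation $\det(1-\rho)=0$ (Lemma 3) replaces the $L$-function manipulations of [R, §§5–6].
3. **One inequality excludes summands of degree 3** (Lemma 2). It includes the partition $3+2$ with both summands cuspidal, which is not written out in the proof of [R, Corollary 3.4].

Automorphic descent remains an input, as in [R]. It is a substantial theorem, but it makes no assertion about Galois representations.

Several ideas are borrowed. From [R] come the treatment of small summands, identity (1) up to a determinant twist, the eigenvalue comparison ending Lemma 3, and the passage from $\mathrm{SO}_4$ to two modular forms. Reading $\det(1-g)=0$ as an identity of representations goes back to Serre and Katz; see [Ka]. The sign computation is a known one; see Patrikis [P, §3], where it serves a different purpose.

## 2. Results used

**(F1) Chebotarev, Brauer–Nesbitt, Chevalley.** A Galois representation is determined by its Frobenius eigenvalues at almost all primes. Duals, tensor products, and exterior and symmetric powers of Galois representations are again semisimple.

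**(F2) Strong multiplicity one [JS] and purity [C, Lemme 4.9].** A cuspidal representation $\eta$ is determined by almost all of the $A_p(\eta)$. If $\eta$ is algebraic, then $a+b$ is the same for all characters $z^a\bar z^b$ in $\phi_\eta|_{\mathbb C^\times}$.

**(F3) Deligne [D], Deligne–Serre [DS].** Every holomorphic cuspidal newform of weight $k\ge1$ has an associated two-dimensional Galois representation.

**(F4) Descent [GRS], [CKPSS, Theorems 7.1 and 7.2].** Let $\eta$ be a self-dual cuspidal representation of $\mathrm{GL}_4(\mathbb A)$ with trivial central character. Then $\eta$ is the lift of a cuspidal representation $\sigma$ of split $\mathrm{SO}_5$ or split $\mathrm{SO}_4$. This means that, at $\infty$ and at almost all primes, the parameter of $\eta$ is that of $\sigma$ followed by the standard embedding of the dual group, $\mathrm{Sp}_4(\mathbb C)$ or $\mathrm{SO}_4(\mathbb C)$, in $\mathrm{GL}_4(\mathbb C)$.

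The two cited theorems apply when $L^S(s,\eta,\Lambda^2)$, respectively $L^S(s,\eta,\mathrm{Sym}^2)$, has a pole at $s=1$. One of them does, because their product is $L^S(s,\eta\times\eta^\vee)$.

**(F5) Change of centre.** If $H\subset G$ are connected reductive groups with the same derived group, every cuspidal representation of $H(\mathbb A)$ occurs in the restriction of a cuspidal representation of $G(\mathbb A)$ [LS, Theorem 1.1.1]. At archimedean and unramified places, pulling back along such an inclusion, or along a central quotient map, composes the parameter with the dual homomorphism [B, §§10–11].

The following standard consequence is our only source of Galois representations.

**Lemma 1.** *Let $\eta$ be algebraic and cuspidal of degree at most $2$, with $\phi_\eta$ not of the form $\xi\oplus\xi$. Then $\tau\leftrightarrow\eta$ for some Galois representation $\tau$.*

*Proof.* In degree $1$, $\eta$ is a finite-order character times an integral power of $|\cdot|$, and class field theory applies.

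In degree $2$, the parameter $\phi_\eta$ is induced from a character $z^a\bar z^b$ of $\mathbb C^\times$. This is clear if $\phi_\eta$ is irreducible. If it is reducible, purity and the hypothesis give $\phi_\eta=|\cdot|^a\otimes(1\oplus\mathrm{sgn})$, which is induced from $(z\bar z)^a$. So $\eta$ comes from a holomorphic newform of weight $|a-b|+1$, up to an integral Tate twist. Apply (F3). ∎

## 3. Two lemmas in linear algebra

Say that $\tau$ *weakly divides* $\rho$ if, for almost all $p$, the eigenvalues of $\tau(\mathrm{Frob}_p)$ form a sub-multiset of those of $\rho(\mathrm{Frob}_p)$. The term is from Böckle–Hui [BH].

For multisets $A$ and $B$, write $A+B$ for their union with multiplicities and $AB$ for the multiset of all products. The notations $A^{-1}$, $\Lambda^2A$ and $\mathrm{Sym}^2A$ have their usual meanings.

**Lemma 2.** *Let $\rho$ be irreducible of dimension $m+3$, where $m\in\{1,2\}$. Then no Galois representation of dimension $m$ weakly divides $\rho$.*

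*Proof.* Suppose $\tau$ does, and put $\delta=\det\rho/\det\tau$. We claim that
$$\Lambda^2\rho\ \oplus\ \mathrm{Sym}^2\tau\ \oplus\ (\tau^\vee\otimes\delta)\ \simeq\ (\rho\otimes\tau)\ \oplus\ (\rho^\vee\otimes\delta).\tag{1}$$
At almost every $p$, write the Frobenius eigenvalues of $\tau$ as $B$ and those of $\rho$ as $A+B$. Then $A$ has three elements, with product $d=\delta(\mathrm{Frob}_p)$, so $\Lambda^2A=dA^{-1}$. Also
$$\Lambda^2(A+B)=\Lambda^2A+AB+\Lambda^2B,\qquad \Lambda^2B+\mathrm{Sym}^2B=BB.$$
Both sides of (1) therefore have eigenvalues $dA^{-1}+dB^{-1}+AB+BB$, and (F1) proves the claim.

Let $U$ be an irreducible summand of $\tau^\vee\otimes\delta$. Since $\dim U\le m$, it is not the irreducible representation $\rho^\vee\otimes\delta$. By (1) it is a summand of $\rho\otimes\tau$. This gives a nonzero map $\rho\to U\otimes\tau^\vee$, which is injective because $\rho$ is irreducible. Hence $m+3\le m^2$, which is false for $m=1,2$. ∎

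**Lemma 3.** *Let $\rho$ be irreducible of dimension $5$ and weakly divisible by the trivial character. Then $\det\rho=1$ and $\rho\simeq\rho^\vee$.*

*Proof.* For almost all $p$, the element $g=\rho(\mathrm{Frob}_p)$ satisfies
$$0=\det(1-g)=\sum_i(-1)^i\operatorname{tr}\Lambda^i g .$$
By (F1),
$$1\oplus\Lambda^2\rho\oplus\Lambda^4\rho\ \simeq\ \rho\oplus\Lambda^3\rho\oplus\det\rho.\tag{2}$$
We locate first $\det\rho$, then $\rho$, on the left side.

The summand $\Lambda^4\rho\simeq\rho^\vee\otimes\det\rho$ is irreducible of dimension $5$. The summand $\Lambda^2\rho$ contains no stable line. Indeed, such a line would give a nonzero alternating form on $\rho^\vee$, preserved up to scalars. Its radical would be a proper stable subspace, and nonzero because $5$ is odd. Thus $1$ is the only character on the left of (2), and $\det\rho=1$.

Now $\rho$ occurs either in $\Lambda^4\rho\simeq\rho^\vee$, and we are done, or in $\Lambda^2\rho$. In the second case write the eigenvalues of $g$ as $\{1\}+A$, with $A=\{a_1,a_2,a_3,a_4\}$. Then
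$$\{1\}+A\ \subset\ \Lambda^2(\{1\}+A)=A+\Lambda^2A$$
as multisets, so $1\in\Lambda^2A$. After renumbering, $a_1a_2=1$, and then $a_3a_4=1$ because $\det g=1$. So $A=A^{-1}$ for almost all $p$, and again $\rho\simeq\rho^\vee$. ∎

## 4. The sign at infinity

**Proposition 4.** *Let $\eta$ be a regular algebraic self-dual cuspidal representation of $\mathrm{GL}_4(\mathbb A)$ with trivial central character. Then $\tau_1\otimes\tau_2\leftrightarrow\eta$ for some two-dimensional Galois representations $\tau_1,\tau_2$.*

*Proof.* **Step 1: $\phi_\eta$ is not symplectic.** By purity and $\det\phi_\eta=1$, each character $\chi$ in $\phi_\eta|_{\mathbb C^\times}$ has the form $(z/\bar z)^a$ with $a\in\mathbb Z$. In particular $\chi(-1)=1$. So $J=\phi_\eta(j)$ satisfies $J^2=\phi_\eta(-1)=1$.

Let $\langle\ ,\ \rangle$ be any nondegenerate bilinear form preserved by $\phi_\eta$. Let $v$ be an eigenvector of $\mathbb C^\times$, with character $\chi$. It is orthogonal to every eigenspace except that of $\chi^{-1}$. The vector $Jv$ has character $\chi(\bar z)=\chi(z)^{-1}$, and it spans that eigenspace by regularity. Therefore
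$$0\ne\langle v,Jv\rangle=\langle Jv,J^2v\rangle=\langle Jv,v\rangle .$$
The form is not alternating.

**Step 2: passage to $\mathrm{GL}_2\times\mathrm{GL}_2$.** By Step 1 and (F4), $\eta$ is the lift of a cuspidal representation $\sigma$ of split $\mathrm{SO}_4$. Let
$$H=\{(g,h)\in\mathrm{GL}_2\times\mathrm{GL}_2:\det g=\det h\}.$$
The action $x\mapsto gxh^{-1}$ on the quadratic space $(M_2,\det)$ identifies $\mathrm{SO}_4$ with $H/\mathbb G_m$. By Hilbert 90, $H\to\mathrm{SO}_4$ is surjective on rational and adelic points. So $\sigma$ inflates to a cuspidal representation of $H(\mathbb A)$. By (F5), this occurs in the restriction of a cuspidal representation $\pi_1\otimes\pi_2$ of $\mathrm{GL}_2(\mathbb A)\times\mathrm{GL}_2(\mathbb A)$.

The dual group of $H$ is $\mathrm{GSO}_4(\mathbb C)$. The maps dual to $H\to\mathrm{SO}_4$ and $H\subset\mathrm{GL}_2\times\mathrm{GL}_2$ are, respectively, the inclusion of $\mathrm{SO}_4(\mathbb C)$ and the tensor product. So (F5) gives
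$$\phi_\eta\simeq\phi_{\pi_1}\otimes\phi_{\pi_2},\qquad A_p(\eta)=A_p(\pi_1)\,A_p(\pi_2)\quad\text{for almost all }p.\tag{3}$$

**Step 3: the factors are regular algebraic after a twist.** Write $\phi_{\pi_1}|_{\mathbb C^\times}=\alpha_1\oplus\alpha_2$ and $\phi_{\pi_2}|_{\mathbb C^\times}=\beta_1\oplus\beta_2$. By (3), the four products $\alpha_i\beta_k$ are algebraic and distinct. In particular $\alpha_1\ne\alpha_2$ and $\beta_1\ne\beta_2$.

Like every character of $\mathbb C^\times$, $\alpha_1$ has the form $z^r(z\bar z)^s$ with $r\in\mathbb Z$ and $s\in\mathbb C$. Replace $(\pi_1,\pi_2)$ by $(\pi_1\otimes|\cdot|^{-s},\ \pi_2\otimes|\cdot|^{s})$. This preserves (3) and makes $\alpha_1$ algebraic. Then $\beta_1$ and $\beta_2$ are algebraic, and hence so is $\alpha_2$.

Lemma 1 now gives $\tau_i\leftrightarrow\pi_i$, and (3) gives $\tau_1\otimes\tau_2\leftrightarrow\eta$. ∎

## 5. Proof of Theorem A′

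Suppose that $\pi$ is not cuspidal and has no summand of type (a) or (b). Its cuspidal summands are algebraic. By Lemma 1, those of degree at most $2$ have Galois representations.

If all summands have degree at most $2$, then $\rho$ is the direct sum of their Galois representations by (F1). This contradicts irreducibility.

Otherwise $\pi=\eta\boxplus\pi'$, where $\eta$ is cuspidal of degree $3$ or $4$ and $\pi'$ has degree $1$ or $2$. There is a Galois representation $\tau\leftrightarrow\pi'$, and it weakly divides $\rho$. Lemma 2 shows that $\eta$ does not have degree $3$. So $\eta$ has degree $4$ and is regular, and $\pi'$ is an algebraic character.

Twist $\pi$ by $\pi'^{-1}$ and $\rho$ by $\tau^{-1}$. This preserves algebraicity, regularity and irreducibility, so we may assume $\pi=\eta\boxplus1$.

By Lemma 3, for almost all $p$ the multiset $A_p(\eta)$ has product $1$ and is stable under inversion. By (F2), $\eta$ is self-dual with trivial central character. Proposition 4 and (F1) now give
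$$\rho\simeq(\tau_1\otimes\tau_2)\oplus1,$$
which contradicts irreducibility. This proves Theorem A′, and with it Theorem A. ∎

## 6. A remark on the definition of "odd"

Definition 1.5.1 of [R] requires $|m_+-m_-|\le1$ for every character $\xi=\mathrm{sgn}^a|\cdot|^t$ of $W_{\mathbb R}^{\mathrm{ab}}=\mathbb R^\times$. Here $m_\pm$ are the multiplicities of the eigenvalues $\pm1$ of $-1\in\mathbb R^\times$ on the $\xi$-isotypic component of $\phi_\pi$. Since $-1$ acts there by the scalar $(-1)^a$, the condition says that $\xi$ occurs at most once. This is the definition used above.

Some of the surrounding prose in [R] suggests merging the components of $\xi$ and $\xi\,\mathrm{sgn}$. The two readings agree for semi-regular $\pi$. In Theorem A they therefore differ only when $n=3$ and $\phi_\pi=\xi\oplus\xi\oplus\xi\,\mathrm{sgn}$. The proof in [R] does not treat this type, since its Proposition 2.1 assumes semi-regularity. I do not claim it either.

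The method does show what a counterexample of this type would be. By Theorem A′, after twisting it would have the form $\pi=\eta\boxplus1$, with $\eta$ cuspidal and $\phi_\eta=\mathrm{sgn}\oplus\mathrm{sgn}$. The analogue of (2) is $1\oplus\Lambda^2\rho\simeq\rho\oplus\det\rho$, which forces $\det\rho=1$ and $\rho\simeq\rho^\vee$. So $\eta$ would be a Maass form of eigenvalue $1/4$ with trivial central character, and $\rho$ would take values in $\mathrm{SO}_3$.
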